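\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\title{Sharp stable ranges for configuration spaces of manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bD}{\overline{D}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ex}{ex}
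\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\begin{document}
\maketitle

\begin{abstract}
Church proved that the rational cohomology $H^i(C_n(M))$ of the ordered configuration spaces of a connected orientable manifold is representation stable for $n\geq 4i$ if $M$ is a surface, and for $n\geq 2i$ in higher dimensions. We find the exact point at which stability begins, in every degree, for all such manifolds that have dimension at most three or first Betti number $b_1>0$. For a surface of genus $g$ it is $3i-2g+1$ once $i>2g$. In dimension at least five, with $b_1>0$, it is $i+\min(i,b_1)$.

For an arbitrary $M$ we find the optimal linear stable range, both its slope and its constant term, in terms of the Betti numbers and the ranks of the intersection pairings. The key technical point is a vanishing theorem for certain Koszul complexes, which controls the cancellation in the Leray spectral sequence.
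\end{abstract}

\section{Introduction}

\para{Configuration spaces}
Throughout, $M$ is a connected orientable manifold without boundary, of dimension $d\geq 2$, whose rational cohomology is finite-dimensional. It may be closed or open. All cohomology has rational coefficients. Let $C_n(M)\subset M^n$ be the space of $n$--tuples of distinct points. The groups $H^i(C_n(M))$ are $S_n$--representations, and forgetting a point gives $S_n$--equivariant maps $\phi_n\colon H^i(C_n(M))\to H^i(C_{n+1}(M))$.

\para{Representation stability}
For a partition $\lambda$ and $n\geq|\lambda|+\lambda_1$, write $V(\lambda)_n$ for the irreducible $S_n$--representation indexed by $\lambda[n]=(n-|\lambda|,\lambda_1,\lambda_2,\ldots)$. For smaller $n$ its multiplicity in any representation is taken to be $0$. A sequence of $S_n$--representations $U_n$ with equivariant maps $\phi_n\colon U_n\to U_{n+1}$ is \emph{uniformly representation stable for $n\geq N$} \cite{CF} if, in that range, $\phi_n$ is injective, its image generates $U_{n+1}$ under $S_{n+1}$, and the multiplicity of each $V(\lambda)_n$ is constant. It is \emph{monotone for $n\geq N$} \cite{Ch} if, in that range, the image of any subrepresentation $V(\lambda)_n^{\oplus k}$ generates a representation containing $V(\lambda)_{n+1}^{\oplus k}$.

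Let $s_i(M)$ be the least $N\geq0$ such that $\{H^i(C_n(M))\}$ is monotone and uniformly representation stable for $n\geq N$. The main theorem of Church \cite[Theorem 1]{Ch} says that
\[ s_i(M)\leq 4i\quad\text{if } d=2,\qquad\qquad s_i(M)\leq 2i\quad\text{if } d\geq 3.\]
The purpose of this paper is to compute $s_i(M)$.

\para{Previous work}
Church's theorem was recast in terms of FI--modules in \cite{CEF}. Linear ranges with integer coefficients were then obtained and improved in \cite{CMNR,MW1,MW2,Ba}, and Bahran \cite{Ba} gives better ranges for highly connected manifolds. These results are upper bounds. As far as we know, the ranges they give for the multiplicities still have slope $4$ for surfaces, and slope $2$ in higher dimensions when $b_1>0$.

The closest earlier result is that of Hersh and Reiner \cite{HR}, who found the exact answer for Euclidean space. The multiplicities in $H^{j(d-1)}(C_n(\R^d))$ stabilize exactly at $3j$ for odd $d$, and at $3j+1$ for even $d$. For the torus, Pagaria \cite{Pa} found the degree of polynomial growth of the Betti numbers; the hook-shaped representations he exhibits are the ones that give our lower bound in genus one. Wawrykow \cite{Wa} carried that computation over to the punctured torus.

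\para{The exact stable range}
Let $b_a$ be the $a$th Betti number of $M$, and let $r_a$ be the rank of the intersection pairing $H_a(M)\times H_{d-a}(M)\to\Q$. Thus $r_a=b_a$ if $M$ is closed, and $r_1=2g$ if $M$ is a surface of genus $g$.

\begin{maintheorem}\label{thm:exact}
Let $i\geq 1$.
\begin{enumerate}
\item[(a)] If $M$ is a surface of genus $g$, closed or open, then
\[ s_i(M)=\begin{cases} 2i & \text{if } i\leq g,\\ 2i+2&\text{if } g<i\leq 2g+1,\\ 3i-2g+1&\text{if } i\geq 2g+1.\end{cases}\]
\item[(b)] If $d=3$ and $b_1>0$, then
\[ s_i(M)=\begin{cases} i+\min(i,b_1) & \text{if } i\leq b_1+r_1,\\ \lfloor (3i+b_1-r_1)/2\rfloor&\text{if } i\geq b_1+r_1.\end{cases}\]
\item[(c)] If $d\geq 4$ and $b_1>0$, then $s_i(M)=i+\min(i,b_1)$, with one exception: if $d=4$, $r_2=0$ and $i\geq b_1+3$, then $s_i(M)=i+b_1+1$.
\end{enumerate}
In every case the multiplicities themselves have not yet stabilized at $n=s_i(M)-1$.
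\end{maintheorem}

So the best range valid for all surfaces is $n\geq 3i+1$, and it is attained exactly in genus zero. In higher dimensions, the range $n\geq 2i$ is sharp for $i\leq b_1$ but not beyond. The $3$--manifolds with $b_1=0$ are settled in Remark~\ref{rem:three}.

\para{The optimal linear range}
Our second theorem has no hypothesis on $b_1$. Call a degree $a\geq1$ with $b_a>0$ \emph{exterior} if $a$ is odd, or if $a=d/2$ and $b_a=r_a=1$. Otherwise call it \emph{polynomial}. Let $\tau$ be the largest of the numbers $1/a$ (for odd $a$ with $b_a>0$) and $2/a$ (for polynomial $a$), with $\tau=0$ if there are none. Writing $x_+=\max(x,0)$, put
\[ \sigma=\max\Big(\tau,\frac{3}{d-1}\Big),\qquad\qquad \beta=\sum_{a\text{ exterior}} b_a\,(2-\sigma a)_+\ +\ \eta\ -\ \kappa ,\]
where the two correction terms are as follows.
\begin{itemize}
\item If $d\equiv2\pmod 4$, or if $4\mid d$ and $r_{d/2}=0$, then $\eta=(4-\sigma(d-1))_+$. Otherwise $\eta=0$.
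\item Call $M$ \emph{critical} if $\tau<\frac{3}{d-1}$ and $d\in\{3c-1,3c\}$ for an odd integer $c$. In that case $\kappa=\frac{r_c}{d-1}$. Otherwise $\kappa=0$.
\end{itemize}
Surfaces and $3$--manifolds are always critical, with $c=1$.

\begin{maintheorem}\label{thm:linear}
For every $M$ we have $s_i(M)\leq \sigma i+\beta+\kappa$ for all $i$, and
\[ s_i(M)\leq \sigma i+\beta\]
for all sufficiently large $i$. In the second bound, equality holds for all $i$ in an infinite arithmetic progression, and for these $i$ the multiplicities have not yet stabilized at $n=s_i(M)-1$.
\end{maintheorem}

For example, $\sigma i+\beta$ equals $3i/2$ for every closed $3$--manifold, $i$ for $\mathbb{CP}^m$ with $m\geq2$, $(3i+7)/5$ for $S^3\times S^3$, and $(3i+2)/7$ for $\mathbb{HP}^2$.

\para{Applications}
Church's deductions from his main theorem apply with the new ranges. For an inclusion $M\hookrightarrow M'$, the kernel and image of $H^i(C_n(M'))\to H^i(C_n(M))$ are uniformly representation stable for $n\geq\max(s_i(M),s_i(M'))$, by \cite[Proposition 2.5]{Ch}. The $i$th Betti number of the colored configuration space $B_{n,\mu}(M)$ is constant for $n\geq \max(s_i(M),2|\mu|)$, by the proof of \cite[Theorem 5]{Ch}.

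\para{Outline of proof}
Schur--Weyl duality packages the cochains of all the spaces $C_n(M)$ into one free graded-commutative algebra. In Section~\ref{sec:weights} we show that the onset of stability can be read off from an additive grading, the \emph{weight}, on the cohomology of a quotient $W$ of this algebra. In Section~\ref{sec:model} we construct the algebra from Totaro's description of the Leray spectral sequence \cite{To}, and degenerate its differential to that of a Koszul complex. In Section~\ref{sec:range} we bound the weights and write down cocycles attaining the bounds. The vanishing theorem for Koszul complexes, which accounts for the dependence on $g$ and on $r_c$, is proved in Section~\ref{sec:koszul}.

Several ingredients come from earlier work. Monotonicity is due to Church, and the role of the number $|\mu|+\mu_1$ was identified by Hersh and Reiner. Our algebra is a version of the Chevalley--Eilenberg models of \cite{Ge,Kn,Pe,Ho}, and the quotient $W$ appears in \cite{Ho,Pa}. Section~\ref{sec:koszul} uses Kostant's Laplacian method \cite{Ko}; the nilpotent Lie algebra homology that arises for surfaces was studied by Getzler \cite{Ge}.

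\para{Shortcomings}
When $d\geq4$ and $b_1=0$ we obtain the exact value of $s_i(M)$ only along an arithmetic progression. In this case the numbers $b_a$ and $r_a$ do not determine $s_i(M)$ for every $i$; see Example~\ref{ex:cup}. As in \cite{Ch}, we treat only rational coefficients and orientable manifolds.

\section{Representation stability and weights}\label{sec:weights}

\subsection{Polynomial representations}
Let $\V$ be the rational vector space with basis $e,v_1,v_2,\ldots$. We call these basis vectors \emph{letters}. The functor $\{U_n\}\mapsto\bigoplus_n U_n\otimes_{S_n}\V^{\otimes n}$ is an equivalence from sequences of $S_n$--representations to polynomial representations of $\GL(\V)$. It takes the irreducible $V_\mu$ to the Schur module $\Sch_\mu\V$. We call $n$ the \emph{size}.

Put $A=\Sym\V$. An equivariant $A$--module gives a sequence of $S_n$--representations with equivariant maps $\phi_n$. The free module $A\otimes\Sch_\mu\V$ gives the sequence
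\[I_n(V_\mu)=\Ind_{S_{|\mu|}\times S_{n-|\mu|}}^{S_n}V_\mu\boxtimes\Q\]
with its standard inclusions. See \cite{SS} for this dictionary.

A polynomial representation is graded by \emph{content}, the multiset of letters that occur. Define the \emph{weight} by
\[\wt(e)=2,\qquad \wt(v_j)=1,\]
extended additively. (This is not the notion of weight used in \cite{CEF}.) The letter $e$ occurs at most $\mu_1$ times in $\Sch_\mu\V$, and this is attained. Hence \emph{the largest weight in $\Sch_\mu\V$ is $|\mu|+\mu_1$.}

\subsection{Complexes of induced representations}
We use two known facts.
\begin{enumerate}
\item[(A)] A finite direct sum of sequences $\{I_n(V_\mu)\}$ is monotone for all $n$ \cite[Theorem 2.8 and Proposition 2.4]{Ch}. The multiplicities in $I_n(V_\mu)$ are constant for $n\geq|\mu|+\mu_1$ \cite[Lemma 2.2]{HR}.
\item[(B)] Let $P'\to P\to P''$ be a complex of sequences that are monotone for $n\geq N$. If $P'$ and $P$ have constant multiplicities for $n\geq N$, then the homology at $P$ is monotone and uniformly representation stable for $n\geq N$ \cite[Propositions 2.1--2.3 and 2.5]{Ch}.
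\end{enumerate}

\begin{proposition}\label{prop:weights}
Let $W=\bigoplus_{i\geq0}W^i$, where each $W^i$ is a polynomial representation of finite length. Let $D$ be an equivariant $A$--linear differential of degree $1$ on $A\otimes W$, and let $\bD$ be the differential induced on $W$ by setting $\V\subset A$ to zero. Let $w_i$ be the largest weight in $H^i(W,\bD)$, or $0$ if this group vanishes.

Then the sequence given by $H^i(A\otimes W,D)$ is monotone and uniformly representation stable for $n\geq\max(w_{i-1},w_i)$. If $w_i>w_{i-1}$, its multiplicities have not yet stabilized at $n=w_i-1$.
\end{proposition}

\begin{proof}
By semisimplicity, $(W,\bD)$ admits an equivariant deformation retraction onto its cohomology. Extend it $A$--linearly. The difference $D-1\otimes\bD$ strictly lowers the size of the factor $W$, so the homological perturbation lemma applies. It shows that $(A\otimes W,D)$ is equivariantly and $A$--linearly homotopy equivalent to a complex with terms $P^i=A\otimes H^i(W,\bD)$, whose differential strictly lowers the size of the second factor. The first claim now follows from (A) and (B).

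Suppose $w_i>w_{i-1}$, and choose $\Sch_\mu\V\subset H^i(W,\bD)$ with $|\mu|+\mu_1=w_i$. By Pieri's rule, $A\otimes \Sch_\mu\V$ contains $\Sch_{\mu[n]}\V$ for every $n\geq w_i$, and $A\otimes\Sch_\nu\V$ can contain $\Sch_{\mu[n]}\V$ only if $\nu\supseteq\mu$. The differential sends $A\otimes\Sch_\mu\V$ into summands with $|\nu|<|\mu|$, so it kills this copy of $\Sch_{\mu[n]}\V$. Also, $P^{i-1}$ contains no copy at all, since $\nu\supseteq\mu$ would give $|\nu|+\nu_1\geq w_i>w_{i-1}$. Hence $V(\mu)_n$ occurs in the cohomology for all $n\geq w_i$. For $n=w_i-1$ its multiplicity is $0$.
\end{proof}

\section{A model for ordered configuration spaces}\label{sec:model}

\subsection{The Leray spectral sequence}
The maps $C_{n+n'}(M)\to C_n(M)\times C_{n'}(M)$ make
\[\cH=\bigoplus_n H^*(C_n(M))\otimes_{S_n}\V^{\otimes n}\]
a graded-commutative algebra. Multiplication by $\V=H^0(M)\otimes\V$ makes it an $A$--module, and this module structure encodes the maps $\phi_n$.

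Write $H=H^*(M)$. Totaro \cite[Theorems 1 and 2]{To} described the multiplicative Leray spectral sequence of $C_n(M)\hookrightarrow M^n$. Its $E_2$ page is generated over $H^{\otimes n}$ by classes $G_{ab}=(-1)^dG_{ba}$ in bidegree $(0,d-1)$. It is a direct sum over set partitions of $\{1,\ldots,n\}$, in which each block $B$ contributes a tensor factor $H\otimes H^{\mathrm{top}}(C_B(\R^d))$. The first differential $\delta$ that can be nonzero kills $H^{\otimes n}$ and sends $G_{ab}$ to the pullback $\Delta_{ab}$ of the diagonal class $\Delta\in H^d(M\times M)$.

Under Schur--Weyl duality the $E_2$ pages therefore assemble into the free graded-commutative algebra
\[\cE=\Sym\Big(\bigoplus_{k\geq1}H\otimes\cL_k\Big),\qquad \cL_k=H^{(k-1)(d-1)}(C_k(\R^d))\otimes_{S_k}\V^{\otimes k}.\]
We take as \emph{generators} elements $h\otimes\ell$ that are homogeneous in degree and content. If $h\in H^a$ and $\ell\in\cL_k$, then $h\otimes \ell$ has size $k$ and degree $a+(k-1)(d-1)$, and it lies in row $(k-1)(d-1)$. We have $\cL_1=\V$, and we write $h[e]$ and $h[v_j]$ for the generators of size one.

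\para{Generators with at most one letter other than $e$}
The top cohomology of $C_k(\R^d)$ has no $S_k$--invariants for $k\geq2$, unless $k=2$ and $d$ is even (see \cite[Section 4]{Ch}). So the only elements of $\bigoplus_k\cL_k$ that involve $e$ alone are the multiples of $e$ and, for even $d$, of
\[G=G_{12}\otimes e\otimes e.\]
We also write $G$ for the generator $1\otimes G$.

Number $k+1$ points as $0,\ldots,k$. The products $G_{0\pi(1)}G_{\pi(1)\pi(2)}\cdots G_{\pi(k-1)\pi(k)}$, for $\pi\in S_k$, form a basis of the top cohomology of $C_{k+1}(\R^d)$ \cite{Si}. So the part of $\cL_{k+1}$ of content $e^kv_j$ is one-dimensional, spanned by
\[\ell_{k,j}=G_{01}G_{12}\cdots G_{k-1,k}\otimes v_j\otimes e^{\otimes k}\qquad(k\geq0).\]
For $k\geq1$ put $z_{k,j}=1\otimes\ell_{k,j}$.

Write $\Delta=\sum_\alpha h_\alpha\otimes h^\alpha$ with homogeneous classes and as few terms as possible. Since $\Delta$ represents the intersection pairing and is graded-symmetric up to sign, the $h_\alpha$ of degree $a$ and the $h^\alpha$ of degree $a$ are two bases of one subspace $R^a\subset H^a$, of dimension $r_a$. The Leibniz rule gives
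\begin{equation}\label{eq:dz}
\delta z_{k,j}=\sum_\alpha \pm\, h^\alpha[e]\cdot(h_\alpha\otimes\ell_{k-1,j})\ +\ \cdots,
\end{equation}
where in each omitted term the factor containing $v_j$ has size less than $k$.

\subsection{The model}
The higher differentials can be absorbed into a single derivation. Statements of this kind appear in \cite{Kn,Pe,Ho}; we include a proof of the form we need.

\begin{proposition}\label{prop:model}
There is an equivariant derivation $D$ of $\cE$, of degree $1$ and with $D^2=0$, such that $H^*(\cE,D)\cong\cH$ as equivariant $A$--algebras. It sends each generator to a linear combination of products of at least two generators, and its quadratic part is $\delta$.
\end{proposition}

\begin{proof}
The Thom--Whitney functor $R_{TW}$ of \cite{NA} is a natural model of the derived direct image that preserves filtered commutative dg algebras. For $\iota\colon C_n(M)\hookrightarrow M^n$, let $\cC(n)=R_{TW}\Gamma(M^n,R_{TW}\iota_*\Q)$. Give it the increasing filtration $F_q$ induced by the canonical truncations of $R_{TW}\iota_*\Q$. The spectral sequence of this filtration is the Leray spectral sequence. By naturality, $\cC=\bigoplus_n\cC(n)\otimes_{S_n}\V^{\otimes n}$ is an equivariant filtered commutative dg algebra with $H^*(\cC)=\cH$ and $H^*(\gr\cC)=\cE$.

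Filter $\cE$ by rows, and let $\cE_{<k}$ be the subalgebra generated by the generators of size less than $k$. Suppose that we have defined $D$ on $\cE_{<k}$, strictly lowering the filtration. Suppose also that we have an equivariant filtered dg algebra map $\psi\colon\cE_{<k}\to\cC$ that induces the inclusion $\cE_{<k}\subset\cE$ on the cohomology of the associated graded. This holds trivially for $k=1$.

Let $Z$ be the size $k$ part of the mapping cone of $\psi$. Then $H^*(\gr Z)=H\otimes\cL_k$ is concentrated in the single filtration degree $q=(k-1)(d-1)$. Hence $H^*(F_qZ)\to H^*(\gr_qZ)$ is an isomorphism, and we can lift $H\otimes\cL_k$ equivariantly to cocycles in $F_qZ$. The lift of a generator $y$ consists of a cocycle $Dy\in\cE_{<k}$ and an element $\psi(y)\in F_q\cC$ with coboundary $\psi(Dy)$. A product of $l$ generators of total size $k$ lies in row $(k-l)(d-1)$, and in $Dy$ we have $l\geq2$. So $D$ lowers the filtration, $\psi(y)$ represents $y$ in $\gr\cC$, and the induction continues.

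The resulting map $\psi\colon\cE\to\cC$ induces an isomorphism of spectral sequences, so it is a quasi-isomorphism. The quadratic part of $D$ is the part that lowers the row by exactly $d-1$, so it is $\delta$.
\end{proof}

Write $\cE=A\otimes W$, where $W$ is generated by all the generators other than those in $H^0\otimes\cL_1$. These have positive degree, so each $W^i$ has finite length and Proposition~\ref{prop:weights} applies. In $(W,\bD)$ the generators of size one are cocycles, and
\begin{equation}\label{eq:size2}
\bD G=\sum_{0<\deg h_\alpha<d} h_\alpha[e]\,h^\alpha[e],\qquad\qquad \bD z_{1,j}=\sum_{0<\deg h_\alpha<d} h_\alpha[v_j]\,h^\alpha[e].
\end{equation}
For even $d$, let $\omega$ be the part of $\bD G$ with $\deg h_\alpha=d/2$. If $d=2$ it is a nondegenerate element of $\bigwedge^2R^1[e]$. If $4\mid d$ it is a quadratic polynomial of rank $r_{d/2}$ in $H^{d/2}[e]$.

\subsection{Degenerating the differential}
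Define a derivation $D_0$ of $W$ by keeping only a few terms of $\bD$:
\begin{itemize}
\item if $d=2$ or $4\mid d$, then $D_0G=\omega$;
\item if $M$ is critical, then $D_0z_{k,j}=\sum_{\deg h_\alpha=c}\pm\, h^\alpha[e]\cdot(h_\alpha\otimes\ell_{k-1,j})$, with the signs of \eqref{eq:dz};
\item in all other cases, $D_0$ vanishes on generators.
\end{itemize}

\begin{lemma}\label{lem:level}
There is an additive integer grading of $W$, the \emph{level}, such that $D_0$ preserves the level and $\bD-D_0$ strictly raises it.
\end{lemma}

\begin{proof}
The level of $h\otimes\ell$ will depend only on its \emph{type}, meaning the degree of $h$ and the content of $\ell$. Give $h[e]$ level $0$ if $\deg h=d/2$, and level $1$ otherwise. Give $G$ level $0$ if $d=2$ or $4\mid d$, and level $-1$ otherwise. By \eqref{eq:size2} this has the desired effect on $G$.

Now proceed by induction on size. If $M$ is critical, give $z_{k,j}$ the sum of the levels of $H^{d-c}[e]$ and $H^c\otimes\ell_{k-1,j}$. Give every other type a level lower than that of each monomial in the differential of a generator of that type. This is possible because there are finitely many such monomials, and they involve only smaller generators.

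If $M$ is critical, we take one more precaution. Among the types of size $k$, treat the types $H^c\otimes\ell_{k-1,j}$ last. Choose the level of $H^c\otimes\ell_{k-1,j}$ so low that $z_{k,j}$ will have lower level than every monomial of $\bD z_{k,j}$ not involving this type. The monomials of $\bD z_{k,j}$ that do involve it have just one other factor, of size one. They are therefore quadratic, and by \eqref{eq:dz} their sum is $D_0z_{k,j}$.
\end{proof}

Let $w_i^0$ be the largest weight in $H^i(W,D_0)$, or $0$ if this group vanishes. Call a $\bD$--cocycle \emph{visible} if its component of lowest level is not a $D_0$--boundary.

\begin{lemma}\label{lem:criterion}
We have $s_i(M)\leq\max(w^0_{i-1},w^0_i)$. Suppose that $w_{i-1}^0<N$ and $w_i^0\leq N$, and that there is a visible cocycle of degree $i$ and weight $N$. Then $s_i(M)=N$, and the multiplicities have not yet stabilized at $n=N-1$.
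\end{lemma}

\begin{proof}
The part of $W$ of any given content is finite-dimensional. So the spectral sequence of the level filtration converges, and $w_i\leq w_i^0$. Proposition~\ref{prop:weights} gives the first claim.

Let $\xi$ be the visible cocycle, and suppose that $\xi=\bD\zeta$ with $\zeta$ of weight $N$. If the lowest component of $\zeta$ has lower level than that of $\xi$, it is a $D_0$--cocycle. Since $w_{i-1}^0<N$ it equals $D_0\zeta'$ for some $\zeta'$ of the same level, and we replace $\zeta$ by $\zeta-\bD\zeta'$. After finitely many such steps, the lowest component of $\xi$ is exhibited as a $D_0$--boundary. This is a contradiction. Hence $w_i=N>w_{i-1}$, and Proposition~\ref{prop:weights} applies.
\end{proof}

The main tool for bounding $w_i^0$ is the following statement, whose proof we defer to Section~\ref{sec:koszul}.

\begin{proposition}\label{prop:koszul}
Let $K$ be the free graded-commutative algebra on generators $x_\alpha$, $u_{\iota\alpha}$ and $z_\iota$, where $1\leq\alpha\leq r$, the index $\iota$ runs over any set, and the $x_\alpha$ all have the same degree. Give it the differential of degree one with
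\[D_0z_\iota=\sum_\alpha x_\alpha u_{\iota\alpha},\qquad D_0x_\alpha=D_0u_{\iota\alpha}=0.\]
Grade $K$ by the numbers $p$, $t$, $m$ of factors $x$, $u$, $z$ respectively. If the cohomology of $K$ is nonzero in tridegree $(p,t,m)$ with $m\geq1$, then $p+t\geq r$.
\end{proposition}

When $M$ is critical, $K$ will denote the subalgebra of $(W,D_0)$ generated by $R^{d-c}[e]$ (the $x$'s), the spaces $R^c\otimes\ell_{k,j}$ (the $u$'s), and the $z_{k,j}$. After absorbing signs into the $u$'s, it has the form above with $r=r_c$.

\section{The stable range}\label{sec:range}

For a real number $\theta$ put $\ex_\theta=\wt-\theta\deg$. This is additive on products. If a generator $h\otimes\ell$ has size $k$, has $\deg h=a$, and contains $l$ letters other than $e$, then
\begin{equation}\label{eq:ex}
\ex_\theta(h\otimes\ell)=2k-l-\theta\big(a+(k-1)(d-1)\big).
\end{equation}
Recall that $l\geq1$ unless $k=1$, or $k=2$ and $d$ is even.

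\subsection{Surfaces}

\begin{proof}[Proof of Theorem~\ref{thm:exact}(a)]
Put $f(i)=0$ for $i\leq g$, and $f(i)=\max(2,\,i-2g+1)$ for $i>g$. We must show that $s_i(M)=2i+f(i)$. This function is strictly increasing. By Lemma~\ref{lem:criterion} it is enough to prove that $w_i^0\leq 2i+f(i)$, and to find visible cocycles attaining the bound.

\para{The upper bound}
By \eqref{eq:ex}, a generator has $\ex_2=2-2a-l$. This is positive only for $G$ and the $z_{k,j}$. Hence $(W,D_0)$ is the tensor product of $K\oplus GK$ with an algebra having zero differential and $\ex_2\leq0$. As $f$ is nondecreasing, it suffices to prove $\ex_2\leq f(i)$ on $H^i(K\oplus GK)$.

This cohomology is an extension of $G\cdot\ker\omega$ by $\operatorname{coker}\omega$, where $\omega$ acts on $H^*(K)$ by multiplication. Consider a nonzero piece of degree $i$ that comes from tridegree $(p,t,m)$ and contains $\gamma\in\{0,1\}$ factors $G$. The values of $\ex_2$ on $x$, $u$, $z$, $G$ are $0$, $-1$, $1$, $2$, and each of these generators has positive degree. Therefore
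\[\ex_2=2\gamma+m-t,\qquad i\geq p+t+m+\gamma.\]
If $m\geq1$, Proposition~\ref{prop:koszul} gives $p+t\geq2g$. Then $i>2g$, and
\[\ex_2\leq i-(p+t)+\gamma-t\leq i-2g+1\leq f(i).\]
If $m=0$ then $\ex_2\leq2$, which suffices for $i>g$. For $i\leq g$ we must exclude $\gamma=1$ with $t\leq1$. That is, we must show that $\omega$ acts injectively on the cohomology of $K$ in tridegree $(p,t,0)$ when $t\leq1$ and $p+t<g$.

Let $\Lambda=\bigwedge R^1[e]$. We use two standard facts about this symplectic exterior algebra. Multiplication by $\omega$ is injective on $\Lambda^p$ for $p<g$. For $p\leq g$, the quotient $\Lambda^p/\omega\Lambda^{p-2}$ is a nonzero irreducible representation of the symplectic group. The first fact settles $t=0$.

For $t=1$, the cohomology is a direct sum of copies of
\[\Big\{\sum_\alpha f_\alpha u_\alpha: f_\alpha\in\Lambda^p\Big\}\Big/\Big\{\sum_\alpha Fx_\alpha u_\alpha:F\in\Lambda^{p-1}\Big\}.\]
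Suppose that $\omega f_\alpha=Fx_\alpha$ for all $\alpha$, where $F\in\Lambda^{p+1}$. The elements of degree $p+1$ in $\Lambda/(\omega)$ that are killed by all $x_\alpha$ form a subrepresentation. It is proper, because $\Lambda/(\omega)$ is nonzero in degree $p+2\leq g$, so it is zero. Hence $F=\omega F'$. Then $\omega(f_\alpha-F'x_\alpha)=0$, and so $f_\alpha=F'x_\alpha$ for all $\alpha$, as required.

\para{The cocycles}
Choose a basis $x_1,\ldots,x_{2g}$ of $R^1[e]$ with $\omega=\sum_{\alpha\leq g}x_\alpha x_{g+\alpha}$. In the three ranges of the theorem, take respectively
\[x_1\cdots x_i,\qquad G\,x_1\cdots x_{i-1},\qquad G\,x_1\cdots x_{2g}\,z_{1,1}\cdots z_{1,i-2g-1}.\]
These have degree $i$, and weights $2i$, $2i+2$ and $3i-2g+1$. They are cocycles by \eqref{eq:size2}, since $x_1\cdots x_g$ kills $\bD G=\omega$ and $x_1\cdots x_{2g}$ kills each $\bD z_{1,j}$. Modulo the $u$'s, every $D_0$--boundary is $\omega$ times an element not involving $G$. None of the three monomials has this form, so they are visible.
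\end{proof}

For a surface we have $\sigma=3$, $\eta=1$, $\kappa=2g$ and $\beta=1-2g$. So this also proves Theorem~\ref{thm:linear} for $d=2$.

\subsection{Upper bounds in higher dimensions}
From now on $d\geq3$, and \emph{excess} means $\ex_\sigma$.

\begin{lemma}\label{lem:upper}
Every class in $H^*(W,D_0)$ has excess at most $\beta+\kappa$. If $M$ is critical, the classes with $m\geq1$ have excess at most $\beta$, and so do the classes with $m=0$ in all sufficiently large degrees.
\end{lemma}

\begin{proof}
Let $a\geq1$ with $b_a>0$. Then $\sigma a\geq1$ if $a$ is odd, and $\sigma a\geq2$ if $a$ is polynomial. If $a=d/2$ then $\sigma a>3/2$. So $\sigma a\geq 1$ in all cases. If $\tau<3/(d-1)$, all these inequalities are strict.

Call $G$ and the generators $h[e]$ of exterior degree $a$ \emph{special}. Their excesses are $4-\sigma(d-1)$ and $2-\sigma a$. Since $\sigma(d-1)\geq3$, formula \eqref{eq:ex} shows that any generator has excess at most
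\[3-k-l-\sigma a.\]
Together with the inequalities above, this shows that every nonspecial generator has excess at most $0$.

The complex $(W,D_0)$ is a tensor product of the following factors:
\begin{itemize}
\item the complex $K$, if $M$ is critical;
\item the algebra generated by $H^{d/2}[e]$ and $G$, if $4\mid d$ and $r_{d/2}>0$;
\item a free algebra with zero differential, on the remaining generators.
\end{itemize}
The first two have no generator in common, since $d-c\neq d/2$ for $d\geq3$. In the second, $\omega$ is a nonzero polynomial, so the cohomology is $\Sym(H^{d/2}[e])/(\omega)$. Thus $G$ does not contribute in this case. If moreover $d/2$ is exterior, this quotient is spanned by $1$ and a single generator. All other special generators have odd degree. Hence cohomology classes are represented using each special generator at most once, and the total positive excess is at most $\beta+\kappa$.

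Now let $M$ be critical, so that $\sigma=3/(d-1)$. Each $x$ has excess $2-3(d-c)/(d-1)$, and each $u$ has excess at most $1-3c/(d-1)$. As $3c\in\{d,d+1\}$, both numbers are at most $-1/(d-1)$. If $m\geq1$, Proposition~\ref{prop:koszul} gives at least $r_c$ such factors. They lower the excess by at least $\kappa$.

Finally, the strict inequalities show that each nonspecial generator other than the $z_{1,j}$ has negative excess. A generator of size $k\geq3$ has degree at most $kd$ and excess at most $2-k$. So there is an $\epsilon>0$ such that all these generators have excess at most $-\epsilon\deg$. The excess of classes with $m=0$ therefore tends to $-\infty$ with the degree.
\end{proof}

By Lemma~\ref{lem:criterion}, this proves both upper bounds in Theorem~\ref{thm:linear}.

\subsection{Manifolds with $b_1>0$}

\begin{proof}[Proof of Theorem~\ref{thm:exact}(b) and (c)]
The claimed values are strictly increasing in $i$, so it is again enough to bound $w_i^0$ and to find visible cocycles. Choose a basis $y_1,\ldots,y_{b_1}$ of $H^1$ whose first $r_1$ members span $R^1$. The monomial
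\[\xi_i=\prod_{\alpha\leq\min(i,b_1)}y_\alpha[e]\ \cdot\prod_{1\leq j\leq i-b_1}y_1[v_j]\]
is a cocycle of degree $i$ and weight $i+\min(i,b_1)$.

\para{Dimension three}
Here $\sigma=3/2$ and $\beta=(b_1-r_1)/2$. By \eqref{eq:ex} a generator has $\ex_1=2-a-l$, which is positive only for the $z_{k,j}$ and the $y_\alpha[e]$. So classes with $m=0$ have weight at most $i+\min(i,b_1)$. Classes with $m\geq1$ have weight at most $(3i+b_1-r_1)/2$ by Lemma~\ref{lem:upper}. They also have weight at most $2i$, since every generator has $\ex_2\leq0$. Together these give the upper bound in (b).

For $i\leq b_1+r_1$ use the cocycle $\xi_i$. For $i=b_1+r_1+2m+\varepsilon$ with $m\geq 0$ and $\varepsilon\in\{0,1\}$, use
\[\xi_{b_1}\cdot y_1[v_1]\cdots y_{r_1}[v_1]\cdot z_{1,1}^{\,m}\cdot y_1[v_2]^{\varepsilon}.\]
Its weight is $2b_1+r_1+3m+\varepsilon=\lfloor(3i+b_1-r_1)/2\rfloor$. It is a cocycle because each term of $\bD z_{1,1}$ has a factor in $R^1[e]$ or $R^1[v_1]$. These cocycles are visible, since all $D_0$--boundaries lie in the ideal generated by $H^2[e]$.

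\para{Dimension at least four}
Here $\sigma=\tau=1$, and $M$ is not critical. By the proof of Lemma~\ref{lem:upper}, the only generators of positive excess are the $y_\alpha[e]$ and, when $d=4$, the generator $G$. Each has excess $1$, and $G$ does not contribute if $r_2>0$. This gives $w_i^0\leq i+\min(i,b_1)$, except that for $d=4$ and $r_2=0$ a class containing $G$ may have weight up to $i+1+\min(i-3,b_1)$. The latter number is the larger one exactly when $i\geq b_1+3$.

In that exceptional case use $G\,\xi_{i-3}$, which has weight $i+b_1+1$. It is a cocycle because each term of $\bD G$ has a factor in $R^1[e]$. In all other cases use $\xi_i$. These cocycles are visible, since all $D_0$--boundaries lie in the ideal generated by $H^{d/2}[e]$ (and vanish for odd $d$).
\end{proof}

\begin{remark}\label{rem:three}
Suppose that $d=3$ and $b_1=0$. Then $\beta=\kappa=0$ and $D_0=0$, and the cocycle $z_{1,1}^{i/2}$ shows that $s_i(M)=3i/2$ for even $i$. If $M$ is open, all generators have even degree, so the odd cohomology vanishes.

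If $M$ is closed, it is a rational homology sphere. The fiber of the first projection $C_n(M)\to M$ then has the cohomology of $C_{n-1}(\R^3)$, whose generators $G_{ab}$ are restrictions of the classes $G_{ab}+G_{b1}+G_{1a}$. The orientation class of $M$ has the same pullback under all $n$ projections. By the Leray--Hirsch theorem, multiplication by it identifies $H^{i-3}(C_n(M))$ with $H^i(C_n(M))$ for odd $i$ and $n\geq1$. So $s_1(M)=0$, $s_3(M)=1$, and $s_i(M)=3(i-3)/2$ for odd $i\geq5$.
\end{remark}

\subsection{Sharpness of the linear range}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
By Lemmas~\ref{lem:criterion} and~\ref{lem:upper}, it remains to find visible cocycles of excess $\beta$ whose degrees form an infinite arithmetic progression.

Let $\Pi$ be the product of the $h[e]$, where $h$ runs over a basis of $H^a$ for each exterior degree $a$ with $\sigma a\leq2$. Its excess is $\beta+\kappa-\eta$, and it kills $H^a[e]$ for every odd $a$ with $\sigma a\leq 2$.

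\para{Case 1: $\tau\geq3/(d-1)$}
Here $M$ is not critical, and $2/\sigma$ is an integer. Let $\xi=\Pi G$ if $\eta>0$, and $\xi=\Pi$ otherwise. Then $\xi$ has excess $\beta$.

We check that $\xi$ is a cocycle when $\eta>0$. In that case $d$ is even and $2/\sigma>(d-1)/2$, so $\sigma d/2\leq2$. Each term of $\bD G$ has a factor in $R^a[e]$ with $0<a\leq d/2$. If $a<d/2$ then $\sigma a<2$, so $a$ is not polynomial and must be odd. If $a=d/2$, then $a$ is odd by the definition of $\eta$. Either way $\Pi$ kills the term.

Now choose a degree $a$ realizing $\tau$, and a nonzero $h\in H^a$. Multiply $\xi$ by $h[v_1]\cdots h[v_m]$ if $a$ is odd, and by $h[e]^m$ if $a$ is polynomial. This gives cocycles of excess $\beta$ for all $m$.

The only possible nonzero $D_0$--boundaries are multiples of $\omega$, and they occur only if $4\mid d$ and $r_{d/2}>0$. Our monomial has degree at most one in the variables $H^{d/2}[e]$, and so is visible, unless $a=d/2$ is polynomial. If $a=d/2$ is polynomial and $r_a>0$, then $b_a\geq2$. We can then choose $h$ so that $\omega$ is not a scalar multiple of $h[e]^2$. Then $\omega$ does not divide $h[e]^m$, and the cocycle is again visible.

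\para{Case 2: $\tau<3/(d-1)$}
Here $\sigma=3/(d-1)$. Every odd $a$ with $b_a>0$ satisfies $3a\geq d$. Every polynomial $a$ satisfies $3a>2d-2$, and hence $3a\geq2d$ by parity. Suppose that $0<a<d$ and $r_a>0$, so that $b_a$ and $b_{d-a}$ are both positive. There are three possibilities.
\begin{enumerate}
\item[(i)] $d$ is odd. One of $a$ and $d-a$ is odd and the other is polynomial. So $M$ is critical, $d=3c$, and $\{a,d-a\}=\{c,2c\}$.
\item[(ii)] $d$ is even and $a$ is odd. Then $3a\leq2d-1$. So either $\sigma a\leq2$, or else $M$ is critical and $a=d-c$.
\item[(iii)] $d$ and $a$ are even. The degrees $a$ and $d-a$ cannot both be polynomial, so $a=d/2$ is exterior.
\end{enumerate}
If $M$ is not critical, put $\Pi'=1$. If $M$ is critical with $d=3c$, let $\Pi'$ be the product of a basis of $R^c[v_1]$. If $M$ is critical with $d=3c-1$, let $\Pi'$ be the product of a basis of $R^{d-c}[e]$. Each factor has excess $-1/(d-1)$, so $\Pi'$ has excess $-\kappa$. The $z_{1,j}$ have excess $0$.

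If $d$ is odd, take $\Pi\,\Pi'z_{1,1}^m$. By (i), each term of $\bD z_{1,1}$ has a factor in $R^c[e]$ or $R^c[v_1]$, so this is a cocycle of excess $\beta$. It is visible, because any nonzero $D_0$--boundary lies in the ideal generated by $R^{2c}[e]$.

Let $d$ be even. By (ii), $\Pi\,\Pi'$ kills the ideal $J$ generated by the $R^a[e]$ with $a$ odd. If (iii) does not occur, then $\eta=1$, and $\bD G$ and $\bD z_{1,j}$ lie in $J$. So
\[\Pi\,\Pi'\,G\,z_{1,1}\cdots z_{1,m}\]
is a cocycle of excess $\beta$.

If (iii) occurs, then $\eta=0$. Let $y$ span $H^{d/2}$. Since $\sigma d/2\leq2$, the product $\Pi$ contains the factor $y[e]$. By \eqref{eq:size2} there is a scalar $\lambda$ with $\bD G\equiv\lambda\, y[e]^2$ and $\bD z_{1,j}\equiv\lambda\, y[v_j]\,y[e]$ modulo $J$. Invert the polynomial generator $y[e]$, and consider
\[\Pi\,\Pi'\prod_{j=1}^m\Big(z_{1,j}-G\,\frac{y[v_j]}{y[e]}\Big).\]
Each parenthesis is homogeneous of excess $0$ and is closed modulo $J$, so the product is a cocycle of excess $\beta$. It lies in $W$, because $G^2=0$ and $y[e]$ divides $\Pi$.

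For even $d$, all $D_0$--boundaries lie in the monomial ideal generated by the $u$'s (if $M$ is critical) and by $y[e]^2$ (if (iii) occurs). No monomial of the last two cocycles lies in this ideal, so they are visible.
\end{proof}

\begin{example}\label{ex:cup}
Let $M_1=\mathbb{CP}^3-\mathrm{pt}$ and $M_2=(S^2\times S^4)-\mathrm{pt}$. They have the same numbers $b_a$ and $r_a$. For both, $H$ has a basis $1,y,y'$ in degrees $0,2,4$, with $\Delta=y\otimes y'+y'\otimes y$. However $y^2=y'$ on $M_1$, while $y^2=0$ on $M_2$.

The differential vanishes on $\cE^6$, and $\cL_2=\Sym^2\V$. The $A$--module $\cE^7$ is free on
\[(y\otimes\V)\cdot(1\otimes\cL_2)\ \oplus\ (y\otimes\cL_2).\]
On the first summand $D$ is, up to a scalar, the natural map $\V\otimes\Sym^2\V\to\Sym^2\V\otimes\V$. This map is injective, since a tensor that is symmetric in its last two places and antisymmetric in its first two is zero. On the second summand $D$ is given by the class $y^2\otimes y'$. It is injective for $M_1$, with image independent of that of the first summand, and it is zero for $M_2$. So $\cH^7=0$ for $M_1$, and $\cH^7=A\otimes\Sym^2\V$ for $M_2$. Hence $s_7(M_1)=0$ and $s_7(M_2)=4$.
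\end{example}

\section{Vanishing for Koszul complexes}\label{sec:koszul}

It remains to prove Proposition~\ref{prop:koszul}. We show that a Laplacian is positive definite in tridegree $(p,t,m)$ whenever $m\geq1$ and $p+t<r$.

\begin{proof}[Proof of Proposition~\ref{prop:koszul}]
We may work over $\R$. For each index $\iota$, the differential preserves the total number $n_\iota$ of factors $z_\iota$ and $u_{\iota\alpha}$. Fix these numbers. Replace each index $\iota$ by $n_\iota$ copies of itself, and take the part of the new complex that is linear in each new index. The coinvariants of $\prod S_{n_\iota}$ on this part recover the part of $K$ we began with. Since coinvariants are exact, we may assume that there are finitely many indices and that $n_\iota=1$ for all of them. Thus each monomial contains, for each $\iota$, exactly one of $z_\iota,u_{\iota1},\ldots,u_{\iota r}$.

Give $K$ the inner product in which distinct monomials are orthogonal and left multiplication by a generator is adjoint to the left derivative with respect to it. Put
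\[\partial_\alpha=\frac{\partial}{\partial x_\alpha},\qquad B_{\iota\alpha}=u_{\iota\alpha}\frac{\partial}{\partial z_\iota},\qquad d_\iota=\sum_\alpha x_\alpha B_{\iota\alpha},\]
so that $D_0=\sum_\iota d_\iota$. The operators $B_{\iota\alpha}$ have parity opposite to that of the $x_\alpha$. They and their adjoints therefore commute with all $x_\alpha$ and $\partial_\alpha$. We estimate the Laplacian
\[\square=D_0D_0^*+D_0^*D_0=\sum_{\iota,\iota'}\big(d_{\iota'}^*d_\iota+d_\iota d_{\iota'}^*\big)\]
on the finite-dimensional space of tridegree $(p,t,m)$.

\para{Diagonal terms}
Let $P_\iota$ be the projection onto the monomials containing $z_\iota$. Then $B_{\iota\alpha'}^*B_{\iota\alpha}=\delta_{\alpha\alpha'}P_\iota$, so
\[d_\iota^*d_\iota=\Big(\sum_\alpha\partial_\alpha x_\alpha\Big)P_\iota=(r\pm p)P_\iota,\]
with the minus sign if the $x_\alpha$ are odd and the plus sign if they are even. The operator $d_\iota d_\iota^*$ is positive semidefinite, and $\sum_\iota P_\iota=m$. So the terms with $\iota=\iota'$ contribute at least $m(r-p)$.

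\para{Off-diagonal terms}
Let $\iota\neq\iota'$. The operators $B_{\iota\alpha}$ and $B^*_{\iota'\alpha'}$ commute if the $x_\alpha$ are odd, and anticommute if the $x_\alpha$ are even. Taking the upper sign in the first case and the lower sign in the second, we get
\[d_{\iota'}^*d_\iota+d_\iota d_{\iota'}^*=\sum_{\alpha,\alpha'}\big(\partial_{\alpha'}x_\alpha\pm x_\alpha\partial_{\alpha'}\big)B^*_{\iota'\alpha'}B_{\iota\alpha}=\sum_\alpha B^*_{\iota'\alpha}B_{\iota\alpha}.\]
Up to sign, this operator replaces a factor $z_\iota u_{\iota'\alpha}$ by $u_{\iota\alpha}z_{\iota'}$, and it kills the monomials that have no such factor. Let $T$ be its sum over all $\iota\neq\iota'$. Then $T$ is self-adjoint, and it sends each monomial to a signed sum of $mt$ monomials of the same norm. Hence $\|T\|\leq mt$.

\medskip
Combining the two estimates gives $\square\geq m(r-p-t)$. If $m\geq1$ and $p+t<r$, then $\square$ is positive definite, and the cohomology vanishes in tridegree $(p,t,m)$.
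\end{proof}

\end{document}
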